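\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[skip=5pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newenvironment{rslt}{\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]\begin{result}}{\end{result}\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Tt}{\widetilde{\Theta}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
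\newcommand{\dis}{\mathrm{dis}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Exp}{\mathbf{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Learning Partitions from Arbitrarily Corrupted Pair Queries:\\ Tight Query Complexity in Three Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty, Dudeja, and Saulpic recently showed that a hidden partition of $n$ elements into $k$ parts can be learned with $\Ot(nk)$ PAIR queries in $3$ rounds, provided that every answer is correct. We remove this assumption. The answers may form an arbitrary graph, and the task is to find a $k$-partition whose number of disagreements with this graph is within a factor $1+\eps$ of the minimum. This is correlation clustering in the query model. The best previous bound, due to Ailon, Begleiter, and Ezra [COLT 2012], is $\Ot(nk^3/\eps^2+nk^2/\eps^3)$ queries in $O(\log n)$ rounds.

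We prove that the query complexity is $\Tt(\min\{n^2,\ nk/\eps+n/\eps^2\})$. The lower bound holds for fully adaptive algorithms, and the upper bound is attained in $3$ rounds, which is optimal even without errors. When the number of parts is unknown and unrestricted, $4$ rounds attain the same bound with $k$ equal to the number of parts of an optimal clustering, and $4$ is again optimal. With $\Ot(nk/\eps^4)$ queries and the same number of rounds, any polynomial time approximation algorithm can be simulated in polynomial time at a loss of $1+\eps$ in its ratio.

Adversarial errors therefore cost no additional rounds and, for constant $\eps$, only logarithmic factors in the number of queries.
\end{abstract}

\section{Introduction}

We wish to partition a universe $U$ of $n$ elements using PAIR queries. A query names two elements, and an oracle says YES or NO according to whether they belong together. Queries are submitted in \emph{rounds}, and the queries of one round can depend only on answers from earlier rounds. In the standard applications, clustering with human feedback and crowd-sourced entity resolution, the number of queries is the price and the number of rounds is the delay.

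If the oracle describes a true partition with at most $k$ parts, then the problem is well understood. The query complexity is $\Theta(nk)$. Black, Mazumdar, and Saha~\cite{BMS25} showed that deterministic algorithms need $\Theta(\log\log n)$ rounds to reach it. Chakrabarty, Dudeja, and Saulpic~\cite{CDS26} (CDS from now on) showed that randomized algorithms making $\Ot(nk)$ queries\footnote{$\Ot$ and $\Tt$ hide factors polylogarithmic in $n$.} need exactly $3$ rounds if $k$ is known, and exactly $4$ if it is not.

The oracles in these applications make mistakes, and the mistakes are not independent coin flips. The algorithms above rely on transitivity, so a single wrong answer can put an element in the wrong part. In this paper we make \emph{no assumption} about the oracle. Its YES answers form an arbitrary graph $G$ on $U$. The \emph{cost} of a partition is the number of pairs on which it disagrees with $G$, whether or not these pairs are queried. This is the objective of correlation clustering~\cite{BBC04}. Let $\OPT_k$ be the least cost of a \emph{$k$-partition}, that is, one with at most $k$ parts. We ask for a $k$-partition of cost at most $(1+\eps)\OPT_k$.

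Since there is no additive error, this contains exact learning as the case $\OPT_k=0$. More generally, if an adversary corrupts any $\beta$ answers of a hidden $k$-partition, then the output differs from that partition on at most $(2+\eps)\beta$ pairs. The algorithm need not know $\beta$.

Ailon, Begleiter, and Ezra~\cite{ABE14} solved this problem with $\Ot(nk^3/\eps^2+nk^2/\eps^3)$ queries in $O(\log n)$ rounds. To our knowledge, that bound has not been improved. It is trivial for $k\ge n^{1/3}$, and it leaves open whether errors force a polynomial loss in queries, or any loss in rounds. Our main result answers both questions.

\begin{rslt}\label{res:1}
There is a $3$-round randomized algorithm that, given $k$ and $\eps$, makes
\[
\Ot\left(\frac{nk}{\eps}+\frac{n}{\eps^2}\right)
\]
PAIR queries to an arbitrary oracle, and whp outputs a $k$-partition of cost at most $(1+\eps)\OPT_k$ (see Corollary~\ref{cor:known}).

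Conversely, for all $2\le k\le n$ and $\eps\le 10^{-4}$, every algorithm for this task needs $\Omega(\min\{n^2,\ nk/\eps+n/\eps^2\})$ queries, with any number of rounds (see Theorem~\ref{thm:lb}).
\end{rslt}

Three rounds are optimal. CDS show that $2$ rounds need $\Omega(n^{4/3}k^{2/3})$ queries already when $\OPT_k=0$ (for $k\geq 4$ and $n/k$ large). Note also that $k$ and $1/\eps^2$ are not multiplied in our bound. For $\eps\le 1/k$, clustering into $k$ parts is, up to logarithmic factors, as cheap as clustering into two.

The algorithm learns more than one good partition. It outputs a graph $H$ on which \emph{every} $k$-partition has the same cost as on $G$, up to a factor $1\pm\eps$ and a common additive shift (Theorem~\ref{thm:known}). The same queries therefore serve under any further constraints on the partition, such as prescribed part sizes.

\paragraph{Unknown Number of Parts.}
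In the usual form of correlation clustering the number of parts is unrestricted. Let $\OPT$ be the least cost of any partition. The parameter which replaces $k$ is
\[
\kappa(G):=\sum_{x\in U}\frac{1}{1+\deg(x)}.
\]
If the oracle describes a partition $\calP$ without errors, then $\kappa(G)=|\calP|$. In general $\kappa(G)\le 2|\calP^*|$ for every optimal partition $\calP^*$. Indeed, an element of a part $C\in\calP^*$ has at least $(|C|-1)/2$ neighbors, as otherwise it would be cheaper as a singleton.

\begin{rslt}\label{res:2}
There is a $4$-round randomized algorithm that, given only $\eps$, whp makes $\Ot(n\kappa(G)/\eps+n/\eps^2)$ PAIR queries and outputs a partition of cost at most $(1+\eps)\OPT$ (see Theorem~\ref{thm:unknown}).

As a function of $n$, $\kappa$ and $\eps$, this bound (capped at $n^2$) is optimal up to logarithmic factors, with any number of rounds (see Theorem~\ref{thm:lb}).
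\end{rslt}

Four rounds are optimal too: by CDS, no $3$-round algorithm learns every error-free partition $\calP$ with $\Ot(n|\calP|)$ queries whp. Randomness matters more here than in the error-free setting, where it only saves rounds. A deterministic algorithm needs $\Omega(n^2)$ queries for any constant approximation ratio (Section~\ref{sec:det}).

\paragraph{Polynomial Time.}
Results~\ref{res:1} and~\ref{res:2} concern queries and rounds, and their algorithms take exponential time. Correlation clustering is APX-hard~\cite{CGW05}, so the most one can ask of an efficient algorithm is that it match the ratio achievable when all of $G$ is given. This is possible, with a worse dependence on $\eps$.

\begin{rslt}\label{res:3}
Every polynomial time $\alpha$-approximation algorithm for correlation clustering with at most $k$ parts yields a polynomial time $(1+\eps)\alpha$-approximation that makes $\Ot(nk/\eps^4)$ queries in $3$ rounds. For an unrestricted number of parts, the same holds with $\Ot(n\kappa(G)/\eps^4)$ queries in $4$ rounds (see Theorem~\ref{thm:poly}).
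\end{rslt}

This applies, for example, to the recent $1.387$-approximation~\cite{GS26} for the unrestricted problem. Applied to the PTAS of Giotis and Guruswami~\cite{GG06} for fixed $k$, it improves on the PTAS of Ailon and Karnin~\cite{AK12}, which makes $O(\eps^{-14}k^{36}n\log n)$ queries.

\subsection{Our Techniques}

\paragraph{Algorithms.}
The cost of a partition cannot be estimated multiplicatively, because finding one wrong answer takes $\Omega(n^2)$ queries. Following~\cite{ABE14}, we estimate instead the \emph{difference} between the cost of each partition and the cost of a reference partition $\calB$. In~\cite{ABE14}, the reference is improved over $O(\log n)$ rounds. We need three ingredients to do better.

The first is a reference of cost $O(\OPT_k)$ that is almost entirely known after two rounds. We run the Pivot algorithm~\cite{ACN08} for $\Ot(k)$ pivots, which we identify in round 1 by querying all pairs in a random sample, as CDS do with their representatives. Stopping Pivot early normally causes an additive error~\cite{BCPV19,GKBT20}. We show that the unclustered set is either small enough to be queried in full, or lies in a set so sparse that every $k$-partition pays for it. In the second case we can split it arbitrarily.

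The second is a deterministic lemma. It says that all cost differences are determined by edge counts in two kinds of sets: \emph{rectangles} $X\times Y$, and \emph{stars} $\{x\}\times C$ with $C\in\calB$. For parts of size about $t$, sampling pairs at rate $\Ot(1/(\eps^2t))$ estimates these counts well enough. This already gives $\Ot(nk/\eps^2)$ queries in $3$ rounds.

The third ingredient separates $k$ from $1/\eps^2$. If the parts have size $n/k$ and the degrees are $O(n/k)$, then only an $O(1/k)$ fraction of the sampled pairs answer YES, and only these contribute to the estimates. We prove, for an arbitrary set system, that after a cheap pilot round one can match the accuracy of uniform sampling while \emph{paying only for the YES answers} (Lemma~\ref{lem:est}). The pilot is used to cover greedily the regions where YES answers are dense. A greedy cover can overfit the pilot sample. We therefore repeat it on independent samples with slowly rising thresholds, and show that the amount added halves each time. The last repetition adds nothing, which certifies the cover for all sets at once. The pilot must come in round 2, so we arrange that all but $O(\eps n)$ elements are placed in $\calB$ after round 1.

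When $k$ is unknown we estimate the degree distribution in an extra first round, much as CDS estimate part sizes. We then show that this distribution determines a number of parts which, apart from a few outliers, suffices for a constant factor approximation.

\paragraph{Lower Bounds.}
For the term $nk/\eps$, we give each of $\Omega(n)$ elements about $\eps n/k$ neighbors in a random group, and show that a near optimal partition must locate most of these groups. This adapts a distribution of Bressan et al.~\cite{BCPV19}. For the term $n/\eps^2$, each element should join a large clique exactly when a sum of about $1/\eps^2$ hidden signs is positive.

\subsection{Related Works}

\emph{Correlation clustering with pair queries.}
Apart from~\cite{ABE14,AK12}, work in this model mostly allows additive error. With $Q$ queries one can reach expected cost $3\,\OPT+O(n^3/Q)$~\cite{BCPV19,GKBT20}. Additive error $\eps n^2$ is achievable with $O(n/\eps^2)$ queries~\cite{BCPV19}, and Garg, He, and Papakonstantinou~\cite{GHP26} proved a matching lower bound for $\eps\gg\sqrt{\log n/n}$. So the term $n/\eps^2$ in our lower bound is essentially theirs. We include a different proof because we need it for $\OPT_k$ and for all small $\eps$. Sublinear algorithms are also known with adjacency \emph{list} access~\cite{AW22,CCL25}, which hands the algorithm the YES pairs that it must search for in our model.

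\emph{Other models of error.}
Partition learning has been studied with independent random errors~\cite{MS17} and with a bounded number of lies~\cite{DMT24}. These models restrict the oracle, and in return aim to recover the ground truth.

\emph{Related methods.}
Samples of size about $\sqrt{nk}$ appear in Indyk's $k$-median algorithm~\cite{Ind99}, and Pivot is simulated on prefixes of a random order in~\cite{ACGMW15}. Isolating regions of high variance and spending more queries on them is the idea behind Hanneke's agnostic active learner~\cite{Han25}, and Lemma~\ref{lem:est} is in that spirit. Recovering a simple graph from a sketch by convex programming and rounding, as we do in Section~\ref{sec:poly}, is the de-sparsification method of Assadi, Khanna, and Putterman~\cite{AKP25}.

\subsection{Preliminaries}

The graph $G$ is fixed before the algorithm starts. We assume that $n$ is large and write $L=\lceil\log_2n\rceil$. ``Whp'' means with probability $1-O(1/n)$.

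We identify a graph on $U$ with its adjacency matrix. For a matrix $M$ and $Z\subseteq U\times U$, let $M(Z)$ be the sum of the entries in $Z$, and let $M(X,Y)=M(X\times Y)$. Let $e(S)$ be the number of edges of $G$ inside $S$, and let $d(x)=1+\deg_G(x)$.

For a partition $\calP$, let $\calP(x)$ be the part containing $x$, and let $E(\calP)$ be the set of pairs lying inside a part. For a graph $H$, put $\cost_H(\calP)=|E(H)\triangle E(\calP)|$, and write $\cost=\cost_G$. Let $\dis_\calP(x)$ be the number of pairs of $E(G)\triangle E(\calP)$ that contain $x$, and let $\dist(\calP,\calP')=|E(\calP)\triangle E(\calP')|$. Then
\begin{equation}\label{eq:basic}
\sum_x\dis_\calP(x)=2\,\cost(\calP),\quad d(x)\le|\calP(x)|+\dis_\calP(x),\quad \dist(\calP,\calP')\le\cost(\calP)+\cost(\calP').
\end{equation}

A \emph{$p$-sample} of a set contains each element independently with probability $p$.

\begin{fact}[Bernstein's inequality]\label{fact:bern}
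Let $X$ be a sum of independent variables with values in $[0,b]$, and let its variance be at most $v$. Then $|X-\Exp X|\le\sqrt{2vu}+2bu/3$ with probability at least $1-2e^{-u}$. In particular, for a $p$-sample $S$, a fixed set $Y$ and $0<\delta\le1/2$, with the same probability,
\[
\big||S\cap Y|-p|Y|\big|\le\delta p|Y|+u/\delta .
\]
\end{fact}

The \emph{Pivot} algorithm draws $x_1,x_2,\ldots$ independently and uniformly from $U$. If $x_i$ is still unclustered, then it is a \emph{pivot}, and it forms a new part together with its unclustered neighbors. Let $\Pi$ be the final partition. Let $V_j$ be the set of elements unclustered after $j$ pivots, which is empty if there are fewer than $j$ pivots.

\begin{fact}[Ailon, Charikar, and Newman~\cite{ACN08}]\label{fact:acn}
$\Exp[\cost(\Pi)]\le3\,\OPT$.
\end{fact}

\section{Algorithms for Pair Queries}

\subsection{Known Number of Parts}\label{sec:known}

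Fix $k$ and $\eps\in(0,1)$, and put $w=\sqrt{\eps nk}$. Let $\Gamma$ be the least cost of a $k$-partition of the induced graph $G[U\setminus O]$, over all sets $O$ of at most $w$ \emph{outliers}. Clearly $\Gamma\le\OPT_k$. We allow outliers for the sake of Section~\ref{sec:unknown}.

\begin{theorem}\label{thm:known}
There is a $3$-round algorithm that makes $\Ot(nk/\eps+n/\eps^2)$ queries and outputs a graph $H$ on $U$ such that, with probability at least $9/10$, there is a number $c_0$ with
\begin{equation}\label{eq:goal}
\big|\cost_H(\calP)-\cost(\calP)-c_0\big|\le\eps\big(\cost(\calP)+\Gamma\big)\qquad\text{for every partition }\calP\text{ of }U.
\end{equation}
\end{theorem}

The upper bound of Result~\ref{res:1} follows.

\begin{corollary}\label{cor:known}
For any given nonempty family $\calC$ of $k$-partitions, $3$ rounds and $\Ot(nk/\eps+n/\eps^2)$ queries suffice to find, whp, a member of $\calC$ of cost at most $(1+\eps)\min_{\calP\in\calC}\cost(\calP)$.
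\end{corollary}
\begin{proof}
Run $O(L)$ independent copies of the algorithm in parallel, obtaining graphs $H_i$. Whp, more than half of them satisfy~\eqref{eq:goal}. For $\calP\in\calC$, the right side of~\eqref{eq:goal} is at most $\gamma\,\cost(\calP)$ with $\gamma=2\eps$. Let $\calP^*$ be optimal in $\calC$, and put $g_i(\calP)=\cost_{H_i}(\calP)-\min_{\calC}\cost_{H_i}$. Every successful copy has
\[
g_i(\calP^*)\le2\gamma\,\cost(\calP^*)\qquad\text{and}\qquad g_i(\calP)\ge(1-\gamma)\cost(\calP)-(1+\gamma)\cost(\calP^*)\quad(\calP\in\calC).
\]
The pointwise median of the $g_i$ obeys the same bounds. Its minimizer thus has cost at most $\frac{1+3\gamma}{1-\gamma}\cost(\calP^*)$. Rescale $\eps$ by a constant.
\end{proof}

We now prove Theorem~\ref{thm:known}. If $k>\eps n$, we query all pairs and output $G$. So assume $k\le\eps n$, which gives $k\le w\le\eps n$. Set
\[
K=\lceil12k\ln n\rceil,\qquad m_1=\lceil2K/\eps\rceil,\qquad m_2=\lceil2Kn/w\rceil,\qquad\eta=\eps/(C_0L^2),
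\]
where $C_0$ is a large constant. Note that $m_1\le m_2$. We develop the three ingredients in turn, and combine them in Algorithm~\ref{alg:main}.

\paragraph{The reference partition.}
For $i=1,2$, let $j_i$ be the minimum of $K$ and the number of pivots among $x_1,\ldots,x_{m_i}$. To \emph{split} a set means to divide it into $k$ parts whose sizes differ by at most one, by any fixed rule. The partition $\calB$ and a \emph{leftover} set $W$ are defined as follows.
\begin{enumerate}
\item The first $j_1$ parts of $\Pi$ are \emph{early} parts of $\calB$. If $|V_{j_1}|>8\eps n$, split $V_{j_1}$ into $k$ more early parts, set $W=\emptyset$, and stop.
\item The next $j_2-j_1$ parts of $\Pi$ are \emph{late} parts of $\calB$. If $|V_{j_2}|>8w$, split $V_{j_2}$ into $k$ more late parts, set $W=\emptyset$, and stop.
\item Set $W=V_{j_2}$. On $W$, the partition $\calB$ agrees with $\Pi$.
\end{enumerate}
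There are at most $K+k\le2K$ early and late parts. At most $8\eps n$ elements lie outside the early parts, and $|W|\le8w$. The partition $\calB$ depends only on $G$ and the sequence $(x_i)$. All other samples below are drawn with fresh randomness.

\begin{lemma}\label{lem:ref}
With probability at least $19/20-O(1/n)$, we have $\cost(\calB)\le60\,\OPT+5\Gamma$.
\end{lemma}
\begin{proof}
Call $S\subseteq U$ \emph{settled} if $|S|\le8w$, or if both $|S|^2/(8k)$ and $e(S)$ are at most $\Gamma$. Subsets of settled sets are settled.

We claim that an unsettled set has $e(S)>|S|^2/(8k)$. Take the outliers $O$ and the $k$-partition that define $\Gamma$. Since $|S|>8w$, the number $s=|S\setminus O|$ satisfies $s\ge7|S|/8\ge7k$. By convexity, the partition joins at least
\[
\frac{s^2}{2k}-\frac s2\ \ge\ \frac{3s^2}{7k}\ \ge\ \frac{|S|^2}{4k}
\]
pairs of $S\setminus O$. Hence $\Gamma\ge|S|^2/(4k)-e(S)$. If $e(S)\le|S|^2/(8k)$, this makes $S$ settled. The claim follows.

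The $(j+1)$st pivot is uniform in $V_j$. If $V_j$ is unsettled, this pivot removes at least $2e(V_j)/|V_j|>|V_j|/(4k)$ elements in expectation. So the expectation of $|V_j|\cdot\one[V_j\text{ unsettled}]$ shrinks by a factor $1-1/(4k)$ per step. It follows that $V_K$ is settled except with probability $ne^{-K/(4k)}\le n^{-2}$.

While more than $\eps n$ elements are unclustered, each draw is a pivot with probability more than $\eps$. By a Chernoff bound, the event that $j_1<K$ and $|V_{j_1}|>\eps n$ has probability at most $e^{-K/4}\le n^{-3}$. The same holds for the event that $j_2<K$ and $|V_{j_2}|>w$.

Thus whp, if a set $S$ is split, then $S=V_K$ is settled and $|S|>8w$. The partitions $\calB$ and $\Pi$ differ only inside $S$, and there $\calB$ pays at most $e(S)+|S|^2/(2k)\le5\Gamma$. Finally, $\cost(\Pi)\le60\,\OPT$ with probability at least $19/20$, by Fact~\ref{fact:acn} and Markov's inequality.
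\end{proof}

\paragraph{Levels, blocks and test sets.}
Let $e_\times\le\cost(\calB)$ be the number of edges joining different early parts. We query a $(6\ln n/n)$-sample of all pairs. Let $\tau$ be the number of such edges in the sample divided by $6\ln n$, capped at $n$. By Fact~\ref{fact:bern}, whp
\begin{equation}\label{eq:tau}
\frac{e_\times}{2n}-1\le\tau\le\frac{3e_\times}{2n}+1 ,
\end{equation}
and we assume this from now on. For $x\notin W$, the \emph{level} $\ell(x)$ is the least power of two that is at least $|\calB(x)|+\tau$. For $x\in W$ we put $\ell(x)=1$. For the analysis, define
\[
\mu(x)=|\calB(x)|+\dis_\calB(x)+\cost(\calB)/n,\qquad\mu(X)=\sum_{x\in X}\mu(x).
\]
By~\eqref{eq:basic} and~\eqref{eq:tau},
\begin{equation}\label{eq:level}
d(x)\le\mu(x)\qquad\text{and}\qquad\ell(x)\le4|\calB(x)|+3\,\cost(\calB)/n\le4\mu(x).
\end{equation}

We divide $U$ into $O(L)$ \emph{classes}. These are $W$ and, for each $t$, the elements of level $t$ in early parts (an early class) and the elements of level $t$ in late parts (a late class). Every part of $\calB$ lies in one class. A class of level $t$ other than $W$ has at most $2Kt$ elements. For each unordered pair of classes, possibly equal, we form one \emph{block} $A\times A'$, ordered so that the levels $t$ of $A$ and $t'$ of $A'$ satisfy $t\ge t'$. The \emph{test sets} $Z$ of this block, each with a \emph{weight} $\lambda(Z)$, are
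\begin{itemize}
\item the nonempty \emph{rectangles} $X\times Y\subseteq A\times A'$, of weight $|X|+|Y|$;
\item the \emph{stars} $\{x\}\times C$ and $C\times\{x\}$, with $C\in\calB$, that lie in $A\times A'$, of weight $2$.
\end{itemize}
A star is listed twice, once with each weight. A block has at most $n^{2i}$ test sets of weight $i$. We will estimate each $G(Z)$ to within
\[
\err(Z):=\eta\sqrt{t\,|Z|\,\lambda(Z)}+\eta\,t'\lambda(Z)+\eta^2t\,\lambda(Z).
\]
The next two statements show that this accuracy is enough. They use the following conditions on a symmetric matrix $\Delta$:
\begin{align}
|\Delta(X,Y)|&\le\gamma\big(\mu(X)+\mu(Y)+(|X|+|Y|)^2\big)&&\text{for rectangles }X\times Y\text{ of a block},\tag{R}\label{eq:R}\\
|\Delta(\{x\},C)|&\le\gamma\big(\mu(x)+|C|\big)&&\text{for }x\in U,\ C\in\calB.\tag{S}\label{eq:S}
\end{align}

\begin{claim}\label{clm:err}
Let $\Delta$ be symmetric with entries in $[-1,1]$. If a test set has $|\Delta(Z)|=O(\err(Z))$, then it satisfies the corresponding condition \eqref{eq:R} or \eqref{eq:S} with $\gamma=O(\eta)$.
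\end{claim}
\begin{proof}
Write $\lambda=\lambda(Z)$. We have $|\Delta(Z)|\le|Z|$ and $\min\{|Z|,\eta^2t\lambda\}\le\eta\sqrt{t|Z|\lambda}$. So the last term of $\err(Z)$ can be dropped, and $|\Delta(Z)|=O(\eta)(\sqrt{t|Z|\lambda}+t'\lambda)$.

For a rectangle, $\sqrt{t|X|\cdot|Y|\lambda}\le t|X|+\lambda^2$ and $t'\lambda\le t|X|+t'|Y|$. By~\eqref{eq:level}, $t|X|\le4\mu(X)$ and $t'|Y|\le4\mu(Y)$. For a star, $\lambda=2$ and $|Z|=|C|$, and~\eqref{eq:level} gives $t'\le t\le4(\mu(x)+|C|)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $H$ be a graph such that $\Delta=H-G$ satisfies all conditions \eqref{eq:R} and \eqref{eq:S}. Put $c_0=\cost_H(\calB)-\cost(\calB)$. Then every partition $\calP$ satisfies
\[
\big|\cost_H(\calP)-\cost(\calP)-c_0\big|=O(\gamma L^2)\big(\cost(\calP)+\cost(\calB)\big).
\]
\end{lemma}
\begin{proof}
We have $\cost_H(\calP)=|E(H)|+|E(\calP)|-\sum_{Q\in\calP}H(Q,Q)$, and likewise for $G$. So the quantity to bound is $\big|\sum_{Q\in\calP}\Delta(Q,Q)-\sum_{C\in\calB}\Delta(C,C)\big|$.

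Match $C\in\calB$ with $Q\in\calP$ if $|C\cap Q|>\frac12\max\{|C|,|Q|\}$. Each part has at most one match. Pair every unmatched part with the empty set, and let $(C_i,Q_i)$ list all the pairs. Put $z_i=\one_{Q_i}-\one_{C_i}$ and $M_i=C_i\triangle Q_i$. Then
\[
\Delta(Q_i,Q_i)-\Delta(C_i,C_i)=2\sum_{x\in M_i}z_i(x)\,\Delta(\{x\},C_i)+z_i^\top\Delta z_i .
\]
Apply~\eqref{eq:S} to the first term. For the second, divide $M_i$ by class and by the sign of $z_i$, and apply~\eqref{eq:R} to the resulting $O(L^2)$ rectangles or their transposes. Since $|M_i|\le|C_i|+|Q_i|$, we get
\begin{equation}\label{eq:pair}
\big|\Delta(Q_i,Q_i)-\Delta(C_i,C_i)\big|=O(\gamma L^2)\sum_{x\in M_i}\big(\mu(x)+|C_i|+|Q_i|\big).
\end{equation}

Let $M=\bigcup_iM_i$ and $s(x)=\max\{|\calB(x)|,|\calP(x)|\}$. Each element lies in at most two of the $M_i$. Matched parts have sizes within a factor two, so $|C_i|+|Q_i|\le3s(x)$ for $x\in M_i$. If $x\in M$, then $\calB(x)$ and $\calP(x)$ are not matched to each other, so $|\calB(x)\triangle\calP(x)|\ge s(x)/2$. Therefore
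\[
\sum_{x\in M}s(x)\le4\,\dist(\calB,\calP)\qquad\text{and}\qquad\mu(M)\le4\,\dist(\calB,\calP)+3\,\cost(\calB).
\]
Summing~\eqref{eq:pair} over $i$ and using~\eqref{eq:basic} proves the lemma.
\end{proof}

\paragraph{Paying only for the YES answers.}
The next lemma concerns an arbitrary set system. Its first error term is what sampling uniformly at rate $\Ot(r)$ would give. But in the number of queries, $r$ multiplies $|E|$ rather than $|\Omega|$.

\begin{lemma}\label{lem:est}
Let $|\Omega|\le n^2$, and let $E\subseteq\Omega$ be an unknown set accessed by membership queries. We are given test sets $Z\subseteq\Omega$ with positive integer weights $\lambda(Z)$, at most $n^{2i}$ of them of weight $i$. For any $p,r>0$, there is a $2$-round procedure that, with probability $1-O(n^{-2})$, makes $\Ot(1+p|\Omega|+r(|E|+1))$ queries and outputs estimates with
\[
\big|\est(Z)-|E\cap Z|\big|\le\sqrt{\frac{|Z|\lambda(Z)}{r}}+\frac{\lambda(Z)}{p}\qquad\text{for every test set }Z.
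\]
\end{lemma}
\begin{proof}
It suffices to prove the error bound up to a factor $O(L^3)$, since we can then scale $p$ and $r$ up by polylogarithmic factors. If $p\ge1$, we query all of $\Omega$. Otherwise let $J=2L+2$ and $\delta=1/J\le1/7$. In the first round, query $J$ independent $p$-samples $S_1,\ldots,S_J$ of $\Omega$.

\emph{Covering the dense regions.} For each $\rho\in\{1,\frac12,\ldots,2^{-J}\}$, we compute a set $R^\rho\subseteq\Omega$ with
\begin{equation}\label{eq:cover}
\rho|R^\rho|\le4|E|\qquad\text{and}\qquad|(E\cap Z)\setminus R^\rho|=O\big(\rho|Z|+L^3\lambda(Z)/p\big)\quad\text{for all }Z.
\end{equation}
Fix $\rho$, and define
\[
\theta(Z)=\rho p|Z|+6\lambda(Z)\ln n/\delta^2,\qquad\beta_j=(1+8\delta)^j\in[1,e^8]\quad(1\le j\le J).
\]
For a sequence $\calA$ of test sets, let $\theta(\calA)$ be the sum of $\theta$ over it. Start with $R=\emptyset$ and run phases $j=1,\ldots,J$. In phase $j$, as long as some test set has
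\[
|(S_j\cap E\cap Z)\setminus R|\ge\beta_j\theta(Z),
\]
replace $R$ by $R\cup Z$ for the first such $Z$ in a fixed order. Let $\calA_j$ be the sequence of sets chosen in phase $j$, let $a_j=\theta(\calA_j)$, and let $R_j$ be the value of $R$ after phase $j$. Put $R_0=\emptyset$ and $R^\rho=R_J$.

The set $R_{j-1}$ is independent of $S_j$. The number of pairs $(\calA,\calA')$ of sequences of test sets with total weight $i\geq1$ is at most $4^in^{2i}\le n^{3i}$. Apply Fact~\ref{fact:bern} to each pair with $u=6i\ln n$. With probability $1-O(n^{-2})$, for all $\rho$, $j$, $\calA$ and $\calA'$, the set $Y=(E\cap\bigcup\calA')\setminus(R_{j-1}\cup\bigcup\calA)$ satisfies
\begin{equation}\label{eq:conc}
\big||S_j\cap Y|-p|Y|\big|\le\delta p|Y|+\delta\big(\theta(\calA)+\theta(\calA')\big).
\end{equation}

We claim that $a_{j+1}\le a_j/2$. Let $Y=(E\cap\bigcup\calA_{j+1})\setminus R_j$. The rule of phase $j+1$ gives $|S_{j+1}\cap Y|\ge\beta_{j+1}a_{j+1}$. The fact that phase $j$ stopped gives $|S_j\cap Y|\le\beta_ja_{j+1}$. Use~\eqref{eq:conc} for phase $j+1$ with the pair $(\emptyset,\calA_{j+1})$, and for phase $j$ with the pair $(\calA_j,\calA_{j+1})$. This yields
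\[
(\beta_{j+1}-\delta)a_{j+1}\le(1+\delta)p|Y|\qquad\text{and}\qquad(1-\delta)p|Y|\le(\beta_j+\delta)a_{j+1}+\delta a_j .
\]
Now $\beta_{j+1}-\delta\ge(1+7\delta)\beta_j$, and $\beta_j+\delta\le(1+\delta)\beta_j$, and $\frac{1-\delta}{1+\delta}\ge1-2\delta$. Hence
\[
\delta a_j\ \ge\ \big((1-2\delta)(1+7\delta)-(1+\delta)\big)\beta_ja_{j+1}\ =\ (4\delta-14\delta^2)\beta_ja_{j+1}\ \ge\ 2\delta a_{j+1},
\]
which proves the claim.

Since $a_1\le|S_1|\le n^2$, we get $a_J<1$. Every $\theta(Z)$ is at least $1$, so phase $J$ chooses nothing. Now~\eqref{eq:conc} for phase $J$ and the pair $(\emptyset,(Z))$ gives
\[
(1-\delta)p\,|(E\cap Z)\setminus R^\rho|\le(\beta_J+\delta)\theta(Z).
\]
This is the second part of~\eqref{eq:cover}. For the first part,~\eqref{eq:conc} for phase $1$ and the pair $(\emptyset,\calA_1)$ gives $a_1\le(1+\delta)p|E|+\delta a_1$, so $a_1\le2p|E|$. Thus $\rho p|R^\rho|\le\sum_ja_j\le4p|E|$.

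\emph{The second round.} For $z\in\Omega$, let $\rho_z$ be the largest $\rho$ with $z\in R^\rho$, or $2^{-J-1}$ if there is none. Query each $z$ independently with probability $q_z=\min\{1,p+r\rho_z\}$. By~\eqref{eq:cover}, the expected number of queries is at most $p|\Omega|+4(J+1)r|E|+r$. Chernoff bounds for both rounds give the stated query bound.

Let $\est(Z)$ be the sum of $1/q_z$ over the elements $z\in E\cap Z$ queried in this round. It is unbiased, and its summands lie in $[0,1/p]$. To bound its variance, group the elements with $q_z<1$ by $\rho_z$. Those with $\rho_z=1$ contribute at most $|Z|/r$. Those with $\rho_z=\rho<1$ lie outside $R^{2\rho}$, so by~\eqref{eq:cover} they contribute at most
\[
\frac{O(\rho|Z|+L^3\lambda(Z)/p)}{p+r\rho}=O\left(\frac{|Z|}{r}+\frac{L^3\lambda(Z)}{p^2}\right).
\]
The variance is thus $O(L|Z|/r+L^4\lambda(Z)/p^2)$. Fact~\ref{fact:bern} with $u=6\lambda(Z)\ln n$, and a union bound over $Z$, give error $O(L\sqrt{|Z|\lambda(Z)/r}+L^3\lambda(Z)/p)$ for all $Z$.
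\end{proof}

\paragraph{The algorithm.}
Call a block \emph{early} if both of its classes are early. On an early block we use Lemma~\ref{lem:est} with $\Omega=A\times A'$, with $E$ the set of entries where $G$ equals $1$, and with
\[
p=\frac1{\eta t'},\qquad r=\frac1{\eta^2t}.
\]

\begin{algorithm}[ht]
\caption{Learning from an arbitrary oracle with known $k$}\label{alg:main}
\begin{algorithmic}
\State \textbf{Round 1}: Query all pairs among $x_1,\ldots,x_{m_2}$, all pairs containing one of $x_1,\ldots,x_{m_1}$, and the sample that defines $\tau$.
\State Compute the first $j_2$ pivots, the early parts, and their levels.
\State \textbf{Round 2}: Query all pairs containing one of the first $j_2$ pivots. On each early block, make the first round of queries of Lemma~\ref{lem:est}.
\State Compute the late parts, their levels, and $W$.
\State \textbf{Round 3}: On each early block, make the second round of queries of Lemma~\ref{lem:est}. On every other block, query a $q$-sample with $q=\min\{1,12\ln n/(\eta^2t)\}$, and let $\est(Z)$ be the number of sampled ones in $Z$ divided by $q$.
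\State Finish Pivot on $W$ to obtain $\calB$. \Comment{$q=1$ on $W\times W$}
\State Output any graph $H$ with $|H(Z)-\est(Z)|\le\err(Z)$ for all test sets $Z$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:count}
Whp, Algorithm~\ref{alg:main} makes $\Ot(nk/\eps+n/\eps^2)$ queries.
\end{lemma}
\begin{proof}
The queries for the pivots and for $\tau$ number at most $m_2^2+nm_1+nK+\Ot(n)=\Ot(nk/\eps)$.

In an early block $|A'|\le2Kt'$, so $p|\Omega|\le2Kn/\eta=\Ot(nk/\eps)$. Parts of level $t$ have size at most $t$, and $t\ge\tau+1$. So~\eqref{eq:tau} gives $|E|\le nt+2e_\times\le5nt$, and $r(|E|+1)=\Ot(n/\eps^2)$.

The block $W\times W$ has at most $64w^2\le64nk$ entries. In every remaining block, one class is not early and has at most $8\eps n$ elements, while the other is not $W$ and has at most $2Kt$ elements. Its sample has expected size $O(\eps nKL/\eta^2)=\Ot(nk/\eps)$. There are $O(L^2)$ blocks, and Chernoff bounds finish the proof.
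\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Run Algorithm~\ref{alg:main}. If it is about to exceed the bound of Lemma~\ref{lem:count}, or if no suitable $H$ exists, stop and output the empty graph.

Whp, $|\est(Z)-G(Z)|\le\err(Z)$ for every test set. On early blocks this is Lemma~\ref{lem:est}. On the other blocks the test sets are independent of the sample, and we use Fact~\ref{fact:bern} with $v=|Z|/q$, $b=1/q$ and $u=6\lambda(Z)\ln n$, followed by a union bound. So $G$ itself is a possible output, and the actual output satisfies $|H(Z)-G(Z)|\le2\,\err(Z)$ for all $Z$.

By Claim~\ref{clm:err} and Lemma~\ref{lem:transfer}, the left side of~\eqref{eq:goal} is $O(\eta L^2)(\cost(\calP)+\cost(\calB))$. In the event of Lemma~\ref{lem:ref}, $\cost(\calB)\le60\,\cost(\calP)+5\Gamma$ for every $\calP$. This gives~\eqref{eq:goal} when $C_0$ is large enough. The total failure probability is at most $1/20+O(1/n)$.
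\end{proof}

\subsection{Unknown Number of Parts}\label{sec:unknown}

\begin{theorem}\label{thm:unknown}
There is a $4$-round algorithm that, given $\eps$, whp makes $\Ot(n\kappa(G)/\eps+n/\eps^2)$ queries and outputs a partition of cost at most $(1+\eps)\OPT$.
\end{theorem}

The first round finds a value $k=\Ot(\kappa(G))$ for which $\Gamma=O(\OPT)$. Let $n_t$ be the number of elements with $d(x)\le t$. Note that $n_t\le t\kappa(G)$ and $\kappa(G)\ge1$.

\begin{lemma}\label{lem:k0}
Whp, one round of $\Ot(n/\eps)$ queries finds a number $k_0$ with $1\le k_0\le12\kappa(G)$ such that $n_t\le k_0t+\eps n/t$ for every power of two $t$.
\end{lemma}
\begin{proof}
The bound is trivial for $t>2^L$. Let $C$ be a large constant. For $t=1,2,\ldots,2^L$, take independent samples $S_t$ and $T_t$ of $U$ at rates
\[
\sigma_t=\min\{1,C\ln n/t\}\qquad\text{and}\qquad\pi_t=\min\{1,Ct\ln n/(\eps n)\}.
\]
Query $T_t\times S_t$. Whp this takes $O(nL^2/\eps)$ queries for each $t$.

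Let $\Lambda_t$ be the set of $x\in U$ whose closed neighborhood contains at most $2t\sigma_t$ elements of $S_t$. By Chernoff bounds, whp $\Lambda_t$ contains every $x$ with $d(x)\le t$ and no $x$ with $d(x)>4t$. So $n_t\le|\Lambda_t|\le4t\kappa(G)$. The queries reveal $h_t=|T_t\cap\Lambda_t|/\pi_t$, and by Fact~\ref{fact:bern}, whp
\[
\big|h_t-|\Lambda_t|\big|\le\frac{|\Lambda_t|}2+\frac{\eps n}{4t}.
\]
Let $k_0$ be the maximum of $1$ and the numbers $\frac2t(h_t-\frac{\eps n}{4t})$. Each of these numbers is at most $3|\Lambda_t|/t\le12\kappa(G)$. Also $n_t\le2h_t+\frac{\eps n}{2t}\le k_0t+\frac{\eps n}t$.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $k_0$ be as in Lemma~\ref{lem:k0} and let $k=\lceil40k_0L\rceil$. If $k\le\eps n$, then $\Gamma\le19\,\OPT$.
\end{lemma}
\begin{proof}
Let $t_0$ be the least power of two that is at least $\sqrt{\eps n/k_0}$. Then $n_t\le2k_0t$ for all powers of two $t\ge t_0$. As outliers take $O=\{x:d(x)\le t_0\}$. We have $|O|\le2k_0t_0\le4\sqrt{\eps nk_0}\le w$.

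Let $\calP$ be an optimal partition, and write $\dis=\dis_\calP$. Call a part $C$ \emph{clean} if $\sum_{x\in C}\dis(x)\le|C|^2/2$. By~\eqref{eq:basic}, at least half the elements of a clean part have $d(x)\le2|C|$. So for $t\ge t_0$, the number of clean parts with size in $(t/2,t]$ is at most $n_{2t}/(t/4)\le16k_0$. We keep every clean part of size more than $t_0/2$, after deleting its outliers. Call the other elements of $U\setminus O$ \emph{loose}.

A part that is not clean has $\sum_{x\in C}d(x)\le|C|^2+\sum_{x\in C}\dis(x)\le3\sum_{x\in C}\dis(x)$. A loose element of a clean part has $d(x)>t_0\ge2|\calP(x)|$, so $d(x)\le2\,\dis(x)$. Hence $\sum_{x\text{ loose}}d(x)\le6\,\OPT$.

For each power of two $t>t_0$, divide the loose elements with $d(x)\in(t/2,t]$ into at most $3k_0$ parts of size at most $t$. This gives a partition of $U\setminus O$ with at most $19k_0(L+1)\le k$ parts. Each loose $x$ lies in at most $d(x)+t\le3d(x)$ disagreements, and pairs with no loose element are treated as in $\calP$. The cost is at most $18\,\OPT+\OPT$.
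\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Compute $k_0$ in round 1, and put $k=\lceil40k_0L\rceil=\Ot(\kappa(G))$. If $k>\eps n$, query all pairs, which is within the budget. Otherwise use Theorem~\ref{thm:known} in rounds 2, 3 and 4. By Lemma~\ref{lem:gamma}, the right side of~\eqref{eq:goal} is at most $20\eps\,\cost(\calP)$ for every partition $\calP$. The proof of Corollary~\ref{cor:known} now applies with $\gamma=20\eps$ and with $\calC$ the family of all partitions.
\end{proof}

\section{Lower Bounds for Pair Queries}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $0<\eps\le10^{-4}$. A randomized, fully adaptive algorithm needs
\[
\Omega\big(\min\{n^2,\ nk/\eps+n/\eps^2\}\big)
\]
queries to perform either of the following tasks with probability at least $2/3$.
\begin{enumerate}
\item[(a)] For $2\le k\le n$: find a $k$-partition of cost at most $(1+\eps)\OPT_k$.
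\item[(b)] For $3\le k\le n$: find a partition of cost at most $(1+\eps)\OPT$, given that $\kappa(G)\le k$.
\end{enumerate}
\end{theorem}

We prove the two terms separately. By Yao's principle, it suffices to give a distribution over graphs on which every deterministic algorithm with few queries fails with probability more than $1/3$.

Let $\sigma(x,y)$ be $+1$ on edges and $-1$ on non-edges, and let $\sigma(y,Z)=\sum_{x\in Z}\sigma(y,x)$. The \emph{gain} of a partition is the sum of $\sigma$ over the pairs inside its parts. For a partition of $U$, we have $\gain(\calP)=|E(G)|-\cost(\calP)$.

\begin{fact}\label{fact:pin}
Let $Z$ be a clique with $|Z|\ge2n/3$. Let $\calP$ be a partition, and let $C$ be a part that maximizes $|C\cap Z|$. Then
\[
\gain(\calP)\le\binom{|Z|}2+\sum_{y\in C\setminus Z}\sigma(y,Z)+\gain(\calP|_{U\setminus Z}).
\]
\end{fact}
\begin{proof}
The right side is the gain after the $u=|Z\setminus C|$ other elements of $Z$ are moved into $C$. In $\calP$, every element of $Z$ is separated from at least $u$ elements of $Z$. So the move gains at least $u|Z|/2$ inside $Z$. It loses at most $u|U\setminus Z|\le u|Z|/2$ elsewhere.
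\end{proof}

\subsection{The term $n/\eps^2$}

Let $m=\lfloor10^{-7}\min\{n,\eps^{-2}\}\rfloor\ge1$. The distribution is as follows.
\begin{enumerate}
\item Write $U=Y\cup Z$, where $|Y|$ is a power of two in $(n/6,n/3]$ and $Z=U\setminus Y$ is a clique.
\item Inside $Y$, the signs $\sigma$ are the off-diagonal entries of the symmetric Sylvester--Hadamard matrix.
\item Divide $Z$ into groups $Z_1,\ldots,Z_m$ of size $b$ or $b+1$, where $b\ge n/(3m)$. For each $y\in Y$ and $i\le m$, all pairs between $y$ and $Z_i$ get the same independent uniform sign $\xi_{yi}$.
\end{enumerate}
The Hadamard matrix has norm $\sqrt{|Y|}$, so every partition of $Y$ has gain between $-n^{3/2}$ and $n^{3/2}$. Every $y\in Y$ has $d(y)\ge|Y|/2$, so $\kappa(G)\le3$.

Put $X_y=\sigma(y,Z)=\sum_i|Z_i|\xi_{yi}$, and let $T=\sum_y|X_y|$ and $\nu=\Exp T$. Khintchine's inequality gives $\Exp|X_y|\ge b\sqrt{m/3}$. Hence $\nu\ge n^2/(32\sqrt m)$, and $T$ has standard deviation at most $2b\sqrt{m|Y|}=o(\nu)$.

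Consider an algorithm making $q\le m|Y|/10^4$ queries, and let $C$ be the part of its output given by Fact~\ref{fact:pin}. We compare the output with the $2$-partition formed by $Z\cup\{y:X_y>0\}$ and its complement. By Fact~\ref{fact:pin}, the output costs at least $R-2n^{3/2}$ more, where
\[
R=\sum_{y\in Y}\big(\max\{X_y,0\}-X_y\one[y\in C]\big)\in[0,T].
\]
Let $q_y$ be the number of signs $\xi_{yi}$ that the algorithm sees, and let $M_y$ be the sum of $|Z_i|\xi_{yi}$ over them. Given the answers, the unseen signs are uniform. Moreover $M_y$ is the final value of a martingale with $q_y$ nonzero steps, each of size at most $2b$. Therefore
\[
\Exp\big[X_y\one[y\in C]\big]=\Exp\big[M_y\one[y\in C]\big]\le\sqrt{\Exp M_y^2}\le2b\sqrt{\Exp q_y}.
\]
By Cauchy--Schwarz, $\Exp R\ge\nu/2-2b\sqrt{q|Y|}\ge0.46\nu$. Since $R\le T$, we also have
\[
\Exp R\le\nu/20+\nu\,\Pr[R>\nu/20]+\Exp|T-\nu|.
\]
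So $R>\nu/20$ with probability at least $0.4$. In that event the excess cost is at least $n^2/(640\sqrt m)-2n^{3/2}>\eps n^2$, and the algorithm fails at both tasks. Thus both need $\Omega(mn)=\Omega(\min\{n^2,n/\eps^2\})$ queries.

\subsection{The term $nk/\eps$}

For $k<10^5$ the previous bound already proves Theorem~\ref{thm:lb}, so assume $k\ge10^5$. Both tasks use the following \emph{planted} distribution. A set $A$ is divided into groups of size $a$, a set $Y$ is disjoint from $A$, and $1\le D\le a$. Each $y\in Y$ independently picks a uniform group and is joined to a uniform $D$-subset of it. These \emph{planted edges} are the only edges between $Y$ and $A$. The rest of the graph is fixed. Call a part \emph{small} if it contains at most $|A|/100$ elements of $A$.

\begin{lemma}\label{lem:plant}
Suppose that a deterministic algorithm makes at most $|A||Y|/(10^4D)$ queries and outputs a partition. Let $N$ be the number of planted edges inside its small parts. Then $\Pr[N>D|Y|/4]\le0.12$.
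\end{lemma}
\begin{proof}
Let $Q=|A|/(100D)$. Call $y$ \emph{busy} if more than $Q$ pairs between $y$ and $A$ are queried. At most $|Y|/100$ elements are busy.

Fix $y$ and the choices of all other elements of $Y$. Consider the \emph{null run} of the algorithm, in which $y$ has no planted edges. Each pair between $y$ and $A$ is planted with probability $D/|A|$. So with probability at least $0.99$, none of the first $\lfloor Q\rfloor$ such pairs queried in the null run is planted. In this case either $y$ is busy in the real run, or the two runs coincide. If the part of $y$ in the null run is small, then the expected number of planted edges from $y$ into it is at most $D/100$.

Adding the three contributions gives $\Exp N\le3D|Y|/100$. Now apply Markov's inequality.
\end{proof}

\paragraph{Task (a).}
First suppose $k>n/250$. Take a clique on $n-k+1$ elements and $k-1$ isolated elements. This graph has $\OPT_k=0$. So does the graph obtained by adding any one edge between isolated elements, but its optimal partition is different. On the first graph, a correct randomized algorithm must therefore query each such pair with probability at least $1/3$. It makes $\Omega(k^2)=\Omega(n^2)$ queries.

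Now let $k\le n/250$. Use the planted distribution with $k$ groups of size $a=\lfloor n/(2k)\rfloor$, with $Y=U\setminus A$, with $D=\lceil40+2\eps n/k\rceil\le a$, and with no other edges. Note that $|A|\ge n/3$ and $|Y|\ge n/2$. For a $k$-partition $\calP$ with parts $P_1,\ldots,P_k$, some possibly empty, put $I(\calP)=\sum_j(|P_j|-n/k)^2$. Let $\cut(\calP)$ be the number of edges between different parts. Then
\[
\cost(\calP)=\frac{n^2}{2k}-\frac n2-D|Y|+\frac{I(\calP)}2+2\,\cut(\calP).
\]
Let $\calP^*$ put each $y$ with its group. It cuts no edge, and $\Exp I(\calP^*)\le n$. So $I(\calP^*)\le10n$ with probability at least $0.9$. In that event every $(1+\eps)$-approximate $k$-partition $\calP$ satisfies
\[
\frac{I(\calP)}2+2\,\cut(\calP)\le5n+\eps\Big(\frac{n^2}{2k}+5n\Big)\le\frac{D|Y|}2 .
\]
Hence $\cut(\calP)\le D|Y|/4$ and $I(\calP)\le D|Y|$. A part $P_j$ that is not small has $|P_j|>n/300\ge2n/k$, so it contributes at least $|P_j|^2/4\ge|P_j|n/1200$ to $I(\calP)$. Such parts hold at most $1200D|Y|/n\le600|Y|/k\le|Y|/8$ elements in total. Therefore $N\ge\frac58D|Y|$.

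By Lemma~\ref{lem:plant}, an algorithm with at most $|A||Y|/(10^4D)$ queries succeeds with probability at most $0.22$. So $\Omega(n^2/D)=\Omega(\min\{n^2,nk/\eps\})$ queries are needed.

\paragraph{Task (b).}
Let $s=\lceil n/k\rceil$ and $D=a=\lceil100\eps s\rceil\le s$. Use the planted distribution with $g=\lfloor n/(4a)\rfloor$ groups and $|Y|=\lfloor|A|/10\rfloor$. Make each group a clique, and make $Z=U\setminus(A\cup Y)$ a clique. Join every element of $A\cup Y$ to $s$ fixed elements of $Z$, and add no other edges. Then $|A|\ge n/5$, $|Z|\ge2n/3$, and $\kappa(G)\le1+n/(3s)\le k$.

The partition into $Z$, the groups, and singletons shows that $\OPT\le s(|A|+|Y|)+a|Y|\le(12s+a)|Y|$. Hence $\eps\,\OPT<a|Y|/4$.

Put $F=\binom{|Z|}2+g\binom a2$. The expected number of pairs of $Y$ that pick the same group is at most $|Y|^2/(2g)\le a|Y|/20$. So with probability at least $0.9$, keeping $Z$ as one part and putting each $y$ with its group has gain at least $F+a|Y|/2$.

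We bound the gain of the output by Fact~\ref{fact:pin}, noting that $\sigma(y,Z)\le0$ for all $y\notin Z$. A set $P\subseteq A\cup Y$ spans at most $a|P|$ edges. If $|P|>4a$, then its gain $2e(P)-\binom{|P|}2$ is at most $0$. Otherwise $P$ is small, because $4a\le|A|/100$, and its gain is at most $e(P)$. So the output has gain at most $F+N$.

By Lemma~\ref{lem:plant}, with probability at least $0.78$ an algorithm with at most $|A||Y|/(10^4a)$ queries exceeds $\OPT$ by at least $a|Y|/4$, and so fails. Thus $\Omega(n^2/a)=\Omega(\min\{n^2,nk/\eps\})$ queries are needed. This completes the proof of Theorem~\ref{thm:lb}.\qed

\section{Deterministic Algorithms}\label{sec:det}

Without errors, a deterministic algorithm learns a $2$-partition with $n-1$ queries. A simple adversary shows that this has no robust analogue.

\begin{theorem}
For any $k\ge2$ and $\alpha\geq1$, a deterministic algorithm that always outputs a partition of cost at most $\alpha\,\OPT_k$ makes at least $\lfloor n^2/4\rfloor/(\alpha+1)$ queries on the complete graph.
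\end{theorem}
\begin{proof}
Suppose it makes $q$ queries there. It must output $\{U\}$, since the optimum is $0$. Let $G'$ consist of cliques on the two halves of $U$, together with all queried pairs. The algorithm receives the same answers on $G'$, so it again outputs $\{U\}$. This costs at least $\lfloor n^2/4\rfloor-q$ on $G'$, while the partition into the two halves costs at most $q$.
\end{proof}

\section{Polynomial Time Algorithms}\label{sec:poly}

Algorithm~\ref{alg:main} searches over exponentially many rectangles. With a denser sample, one spectral constraint per block can replace them all.

\begin{theorem}\label{thm:poly}
Let $\calC$ be a nonempty family of $k$-partitions. A $3$-round polynomial time algorithm with $\Ot(nk/\eps^4)$ queries outputs a graph $H$ such that, with probability at least $9/10$, the following holds for every $\alpha\ge1$. Every $\alpha$-approximate minimizer of $\cost_H$ in $\calC$ is a $(1+\eps)\alpha$-approximate minimizer of $\cost_G$ in $\calC$.

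For an arbitrary family $\calC$, and with no parameter $k$, the same holds with $4$ rounds and, whp, $\Ot(n\kappa(G)/\eps^4)$ queries.
\end{theorem}

We use the matrix Bernstein inequality in the following form.

\begin{fact}[{\cite[Theorem 1.6]{Tro12}}]\label{fact:matrix}
Let $X_i$ be independent mean-zero matrices with at most $n$ rows and columns. Suppose that $\|X_i\|\le b$, and that $\|\sum_i\Exp X_iX_i^\top\|$ and $\|\sum_i\Exp X_i^\top X_i\|$ are at most $v$. Then $\|\sum_iX_i\|=O(\sqrt{v\ln n}+b\ln n)$ with probability at least $1-n^{-2}$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
In the second case, first choose $k$ as in Section~\ref{sec:unknown}. As before, we may assume $k\le\eps n$. Compute $\calB$ and the blocks as in Algorithm~\ref{alg:main}, but without using Lemma~\ref{lem:est}. Instead, in round 3 query a $q$-sample of \emph{every} block, where $q=\min\{1,C\ln n/(\eta^4t)\}$ for a large constant $C$. Every block other than $W\times W$ has a side of size at most $2Kt$, so whp this takes $\Ot(nk/\eps^4)$ queries. We stop if this bound would be exceeded.

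\emph{A convex program.} Consider a block $A\times A'$ with $q<1$, and restrict all matrices to it. Let $M$ equal $G/q$ on sampled entries and $0$ elsewhere. Define diagonal matrices $D$ and $D'$ by
\[
D_x=t+G(\{x\},A')\quad(x\in A),\qquad D'_y=t+G(A,\{y\})\quad(y\in A').
\]
Define $\widehat D$ and $\widehat D'$ in the same way from $M$. By Fact~\ref{fact:bern}, whp they are within a factor two of $D$ and $D'$, and $|M(Z)-G(Z)|\le\err(Z)$ for every star $Z$.

The matrix $D^{-1/2}(M-G)D'^{-1/2}$ is a sum of independent mean-zero matrices, one for each entry. Each has norm at most $1/(qt)$. The variances in row $x$ add up to at most $\sum_yG_{xy}/(qD_xD'_y)\le1/(qt)$, and likewise for columns. By Fact~\ref{fact:matrix}, the norm of the sum is at most $\eta^2$ whp. So $F=G$ satisfies
\begin{equation}\label{eq:sdp}
\big\|\widehat D^{-1/2}(F-M)\widehat D'^{-1/2}\big\|\le2\eta^2,\qquad|F(Z)-M(Z)|\le\err(Z)\quad\text{for all stars }Z.
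\end{equation}

Consider the symmetric matrices $F\in[0,1]^{U\times U}$ with zero diagonal that equal $G$ on the blocks with $q=1$ and satisfy~\eqref{eq:sdp} on the others. Over these, minimize the affine function
\[
\cost_F(\calB):=\sum_{\{x,y\}\in E(\calB)}(1-F_{xy})+\sum_{\{x,y\}\notin E(\calB)}F_{xy}.
\]
This is a semidefinite program of polynomial size with bounded variables, and $G$ is feasible. So in polynomial time we find an $F$ that satisfies~\eqref{eq:sdp} with the right sides doubled and has $\cost_F(\calB)\le\cost(\calB)+\eta$.

We check that $F-G$ satisfies \eqref{eq:R} and \eqref{eq:S} with $\gamma=O(\eta)$. It vanishes on blocks with $q=1$. On the others, \eqref{eq:S} follows from Claim~\ref{clm:err}. Consider a rectangle $X\times Y$. If $|Y|\le\eta t$, then $|(F-G)(X,Y)|\le|X||Y|\le4\eta\mu(X)$. Otherwise~\eqref{eq:sdp} and~\eqref{eq:level} give
\[
|(F-G)(X,Y)|=O(\eta^2)\Big(\sum_{x\in X}D_x+\sum_{y\in Y}D'_y\Big)=O(\eta^2)\big(\mu(X)+\mu(Y)+t|Y|\big),
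\]
and $\eta^2t|Y|\le\eta|Y|^2$.

\emph{Rounding.} Draw a graph $H$ by including each pair $\{x,y\}$ independently with probability $F_{xy}$. On blocks with $q=1$ we have $H=F$. On the others $t>C\ln n/\eta^4$. Apply Fact~\ref{fact:bern} with $v=|Z|$, $b=2$ and $u=6\lambda(Z)\ln n$. With probability $1-O(n^{-4})$, we get $|H(Z)-F(Z)|\le\err(Z)$ for all test sets. By Claim~\ref{clm:err}, $H-F$ then satisfies \eqref{eq:R} and \eqref{eq:S} with $\gamma=O(\eta)$, and hence so does $H-G$.

Draw $O(L/\eta)=\Ot(n)$ such graphs, and keep the one minimizing $\cost_H(\calB)$. By Markov's inequality, whp it has $\cost_H(\calB)\le(1+\eta)(\cost(\calB)+\eta)$. Since costs are integers, this implies $c_0:=\cost_H(\calB)-\cost(\calB)\le3\eta\,\cost(\calB)$.

\emph{Conclusion.} Let $\calP^*$ be optimal for $G$ in $\calC$. In both cases of the theorem, $\Gamma\le19\,\cost(\calP^*)$. By Lemmas~\ref{lem:ref} and~\ref{lem:transfer}, with probability at least $9/10$ there is a $\zeta=O(\eps)$ such that
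\[
c_0\le\zeta\,\cost(\calP^*)\qquad\text{and}\qquad|\cost_H(\calP)-\cost(\calP)-c_0|\le\zeta\,\cost(\calP)\quad(\calP\in\calC).
\]
If $\calP$ is $\alpha$-approximate for $H$, then $\cost_H(\calP)\le\alpha\,\cost_H(\calP^*)$, and so
\[
(1-\zeta)\cost(\calP)\le\alpha(1+\zeta)\cost(\calP^*)+(\alpha-1)c_0\le\alpha(1+2\zeta)\cost(\calP^*).
\]
Rescaling $\eps$ by a constant finishes the proof.
\end{proof}

We do not know whether the optimal bound $\Ot(nk/\eps+n/\eps^2)$ can be attained by a polynomial time reduction of this kind. We have also not optimized the logarithmic factors, which are larger than those of CDS in the error-free case.

\end{document}
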